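\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\title{Nonparametric minimax rates for discretely observed\\
stochastic reaction--diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the reaction function $f$ in the equation
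$\partial_tu=\partial_x^2u-u+f(u)+\sqrt2\,\xi$ on the circle, when the
stationary solution is seen only on a subset of space-time. The minimax rate
over Sobolev balls is expressed through the parabolic packing numbers of that
subset. For a grid of $N$ times in $[0,T]$ with bounded step and $M$ locations,
and for $f$ of smoothness $s\ge3$, the rate is
\[
T^{-\frac s{2s+1}}+(TM)^{-\frac s{2s+3}}+N^{-\frac s{2s+5}}+(NM)^{-\frac s{2s+7}}.
\]
This includes low frequency sampling, even at a single location. For the upper
bound we carry a Hilbert--Schmidt perturbation argument of Nickl and S\"ohl
over to a transfer operator that acts in the space variable. For the lower bound
we prove an inequality for the Fisher information in an arbitrary set of
observations of the field.
\end{abstract}

\section{Introduction}

A quantity that spreads through a medium, reacts locally and is exposed to
random forcing is commonly described by a \emph{stochastic reaction--diffusion
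equation} such as
\begin{equation}\label{spde}
\partial_tu(t,x)=\partial_x^2u(t,x)-u(t,x)+f(u(t,x))+\sqrt2\,\xi(t,x),
\end{equation}
where $\xi$ is space-time white noise. Equations of this type serve as models
for phase separation, chemical kinetics and pattern formation in cells. The
\emph{reaction function} $f$ decides which states are stable and how the system
moves between them. It is seldom known in closed form, and we treat it as an
infinite-dimensional parameter.

In an experiment $u$ is recorded at finitely many times and places, for instance
at $M$ locations and at intervals of length $\Delta$ up to time $T=N\Delta$.
Inference is well developed for linear equations, see
\cite{AR21,BT20,C18,HT21}. For the reaction function the work closest to ours is
that of Hildebrandt and Trabs \cite{HT23}, whose least squares estimator
attains the rate $T^{-s/(2s+1)}$ for $s$-smooth $f$. It is built from
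approximations of the derivatives in \eqref{spde}, and its error bound contains
discretisation terms that vanish only if $\Delta\to0$ and $M\to\infty$. The
results in \cite{AG25,G23,GR23} concern continuous observation of the field. To
our knowledge it has remained open whether, and how fast, $f$ can be recovered
when $\Delta$ or $M$ stays fixed, and how fine the grid has to be for the rate
$T^{-s/(2s+1)}$ to persist.

For scalar diffusions, sampling at a fixed step leads to a nonlinear inverse
problem whose minimax rates were found by Gobet, Hoffmann and Rei\ss{}
\cite{GHR04}. Nickl and S\"ohl \cite{NS17} showed that posterior distributions
attain these rates. Their key step is to write the semigroup at a fixed time as
a Lipschitz function of the inverse of its generator. The Hilbert--Schmidt
distance of two semigroups is then bounded by that of two Green operators, and
hence by a norm of \emph{negative order} on the coefficients. Multi-dimensional
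diffusions are treated in \cite{ABJN24,N24}. These papers all work with the
transition operator of the observed Markov chain. That route is closed for
\eqref{spde}: values at finitely many locations do not form a Markov chain, and
already for $f=0$ the inverse of the generator is not Hilbert--Schmidt.

Here we answer the above questions for \eqref{spde} on the circle. The answer is
a single formula in terms of the packing numbers of the observation set, which
need not be a grid. The proof has two main parts.

$\bullet$ \emph{Stable identification of $f$.} We apply the idea of \cite{NS17}
in the direction of space instead of time. In equilibrium the profile
$x\mapsto u(t,x)$ is a Feynman--Kac loop for a Schr\"odinger operator $H_f$ on
the real line, so the density $\rho_f$ of a single measurement is the normalised
diagonal of $e^{-H_f}$. A differential identity expresses $f$ through three
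derivatives of $\rho_f$ and one nonlocal term. Passing to the Green operator
$H_f^{-1}$ shows that this term is Lipschitz in $f$ for the weak norm of
$H^{-2}$, and a convexity argument recovers that norm from $\rho_f$. The result
is a Lipschitz stability estimate, which reduces the problem to density
estimation from dependent data.

$\bullet$ \emph{The information in incomplete observations.} The likelihood of
the data has no usable closed form. We show that a perturbation of $f$ at
frequency $k$ is felt only within parabolic distance about $k^{-2}$ of the
observation set, and that its Fisher information is essentially bounded by the
volume of this neighbourhood. The proof combines a Skorokhod integral
computation with a splitting of time into overlapping windows, which makes the
Markov property available again.

Several ingredients are classical. The convexity argument is that of Mermin
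\cite{M65} in thermal density functional theory; see \cite{MP10,S25} for the
inverse problem from densities to potentials on the circle. The third order
equation for squared eigenfunctions is the one used by Gel'fand and Dikii
\cite{GD75}, and local nondeterminism goes back to Berman \cite{B73}. Recovering
a gradient drift from an invariant density is familiar for ordinary diffusions
\cite{B78,DR07}. Our model is narrower than that of \cite{HT23} in some
respects: the diffusivity and noise level are known and $f$ has compact support.
The boundary conditions also differ. These points are discussed in
Subsection~\ref{outlook}.

\section{Main results}

\subsection{A nonparametric model for reaction--diffusion equations on the circle}

Let $\T=\R/\mathbb Z$ and fix $A,B>0$. For $s\ge2$ we consider the classes
\[
\Theta_s=\big\{f\in H^s(\R):\ \supp f\subset[-A,A],\ \|f\|_{H^s}\le B\big\}.
\]
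On $[-A,A]$ the total reaction term $-y+f(y)$ is constrained only by smoothness,
and may for example be bistable. We write $F(y)=\int_{-\infty}^yf$. Since $f$ is
bounded and Lipschitz, \eqref{spde} on $\T$ has a unique continuous solution for
every continuous initial profile. It is a Markov process in $C(\T)$, reversible
for the law
\begin{equation}\label{gibbs}
\mu_f(du)\ \propto\ \exp\Big(\int_\T F(u(x))\,dx\Big)\,\mu_0(du),
\end{equation}
where $\mu_0$ is the centred Gaussian measure with covariance
$(1-\partial_x^2)^{-1}$; see \cite{F83} and Chapter~12 of \cite{DZ02}. We denote
by $\PP_f$ the law of the stationary solution $(u(z):z=(t,x)\in\R\times\T)$.

A \emph{design} is a non-empty compact set $\cZ\subset[0,T]\times\T$, where
$T\ge1$. The data are
\[
Y=(u(z):z\in\cZ),
\]
and an estimator is any measurable function of $Y$ with values in $L^2(\R)$.
The symbols $\lesssim$, $\gtrsim$, $\simeq$ and the letters $c,C$ refer to
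positive constants that depend only on $s,A,B$, unless stated otherwise. In
particular they do not depend on $T$, $\cZ$ or $f$.

\subsection{Minimax theorem}

Equip $\R\times\T$ with the parabolic metric
\[
d\big((t,x),(t',x')\big)=|t-t'|^{1/2}+|x-x'|,
\]
where $|x-x'|$ is the distance on the circle. A set is $r$-separated if any two
of its points are at distance at least $r$. Let $\cN(r)$ be the largest
cardinality of an $r$-separated subset of $\cZ$, and define the \emph{critical
frequency}
\begin{equation}\label{Kstar}
K_*=\sup\big\{K\ge1:\ K^{2s+7}\le\cN(K^{-2})\big\}.
\end{equation}
It is finite because $\cN(r)\lesssim Tr^{-3}$ for $r\le1$. As $\cN$ is monotone,
\begin{equation}\label{Kprop}
\cN(K_*^{-2})\ge K_*^{2s+7},\qquad \cN(K^{-2})<K^{2s+7}\quad\text{for all }K>K_*.
\end{equation}

\begin{theorem}\label{main}
Let $s\ge2$ and let $\cZ$ be any design.

\emph{(i)} There is an estimator $\hat f$ such that
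\[
\sup_{f\in\Theta_s}\E_f\|\hat f-f\|_{L^2}^2\lesssim K_*^{-2s}.
\]

\emph{(ii)} If $T\le C_0K_*^{4s+1}$, then for some $c>0$ depending only on
$s,A,B,C_0$,
\[
\inf_{\tilde f}\sup_{f\in\Theta_s}\E_f\|\tilde f-f\|_{L^2}^2\ge cK_*^{-2s},
\]
where the infimum is over all estimators.

The hypothesis of \emph{(ii)} holds, with $C_0$ depending only on $s$ and
$\bar\Delta$, whenever $s\ge3$ and every subinterval of $[0,T]$ of length
$\bar\Delta$ contains an observation time.
\end{theorem}

\begin{remark}\emph{Reading the rate.}
The increments of $u$ have variance of order $d(z,z')$. At resolution $1/K$ in
the values of $u$, the data therefore behave like $\cN(K^{-2})$ independent
draws. The map from $f$ to their common density smooths by three derivatives.
This suggests a variance of order $K^7/\cN(K^{-2})$, and \eqref{Kstar} balances
it against the squared bias $K^{-2s}$.
\end{remark}

The estimator in (i) uses only the empirical distribution of the values of $u$
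on a $K_*^{-2}$-separated subset of $\cZ$. That this suffices is due to the
following estimate. Let $\rho_f$ be the density of $u(z)$ under $\PP_f$, which
does not depend on $z$, and put
\[
m_f=\int_A^\infty\rho_f(y)\,dy,\qquad I=[-A-1,A+1].
\]

\begin{theorem}\label{stab}
For all $f_1,f_2\in\Theta_2$,
\[
\|f_2-f_1\|_{L^2}\lesssim\|\rho_{f_2}-\rho_{f_1}\|_{H^3(I)}+|m_{f_2}-m_{f_1}|.
\]
\end{theorem}

\subsection{Examples of observation schemes}

\subsubsection{Regular grids}

\begin{corollary}\label{grid}
Let $s\ge3$ and $\cZ=\{i\Delta:0\le i\le N\}\times\{j/M:0\le j<M\}$, where
$N,M\ge1$, $\Delta\le\bar\Delta$ and $T=N\Delta\ge1$. Then, with constants
depending also on $\bar\Delta$,
\[
\inf_{\tilde f}\sup_{f\in\Theta_s}\big(\E_f\|\tilde f-f\|_{L^2}^2\big)^{1/2}
\simeq T^{-\frac s{2s+1}}+(TM)^{-\frac s{2s+3}}+N^{-\frac s{2s+5}}+(NM)^{-\frac s{2s+7}}.
\]
\end{corollary}

\begin{proof}
For $K\ge1$ we have $\cN(K^{-2})\simeq\min(N,TK^4)\min(M,K^2)$. Thus
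\eqref{Kstar} compares $K^{2s+7}$ with the smallest of $TK^6$, $TMK^4$, $NK^2$
and $NM$, and
\[
K_*\simeq\min\big(T^{1/(2s+1)},\,(TM)^{1/(2s+3)},\,N^{1/(2s+5)},\,(NM)^{1/(2s+7)}\big).
\]
Now apply Theorem~\ref{main}.
\end{proof}

\begin{remark}\emph{How fine must the grid be?}
By Corollary~\ref{grid}, the rate $T^{-s/(2s+1)}$ of continuous observation is
attainable if and only if
\[
\Delta\lesssim T^{-4/(2s+1)}\qquad\text{and}\qquad M\gtrsim T^{2/(2s+1)}.
\]
For fixed $\Delta$ the rate is $N^{-s/(2s+5)}+(NM)^{-s/(2s+7)}$. One location
then already gives a polynomial rate, and nothing further is gained once $M$
exceeds $N^{2/(2s+5)}$.
\end{remark}

\subsubsection{Designs of a given dimension}

Suppose $\cN(r)\simeq Tr^{-\alpha}$ for $r\le1$, so that $\cZ$ has parabolic
dimension $\alpha\in[0,3]$. Then $K_*\simeq T^{1/(2s+7-2\alpha)}$, and for
$s\ge\max(2,3-\alpha)$ the minimax rate is
\[
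T^{-s/(2s+1+2(3-\alpha))}.
\]
The degree of ill-posedness is thus the \emph{parabolic codimension} of the
design. The integer cases are as follows.
\begin{center}
\begin{tabular}{lcc}
observations&$\alpha$&rate\\\hline
the whole field&3&$T^{-s/(2s+1)}$\\
a fixed number of sensors, continuously in time&2&$T^{-s/(2s+3)}$\\
complete profiles at a fixed time step&1&$T^{-s/(2s+5)}$\\
a fixed number of sensors at a fixed time step&0&$T^{-s/(2s+7)}$
\end{tabular}
\end{center}
The third line has the same exponent as low frequency estimation of the drift of
a scalar diffusion \cite{GHR04}.

\subsubsection{Scope of the results and open questions}\label{outlook}

For $2\le s<3$ the lower bound can fail to apply to very sparse designs, such as
the last one in the table. There we prove only the upper bound. The restriction
comes from a crude treatment of second order terms in
Proposition~\ref{info}.

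Periodicity gives all measurements the same law and makes that law the gradient
of a convex functional of $F$. Under Dirichlet conditions, as in \cite{HT23}, we
do not know whether the law of $u$ at one location determines $f$. Compact
support of $f$ keeps $\mu_f$ comparable with $\mu_0$, so polynomially growing
reactions would need further arguments. Finally, our estimator uses $s$, $A$ and
$B$, and we make no claim about adaptation or computational cost.

\section{Proofs I: Variance inequalities for the sampled field}

\subsection{Definitions and basic properties}

We use the following standard facts.

\emph{Mixing.} The transition semigroup $P_t^f$ is symmetric on $L^2(\mu_f)$,
with Dirichlet form $\int\|\nabla\Phi\|^2_{L^2(\T)}d\mu_f$ \cite{DZ02}. The
Gaussian measure $\mu_0$ satisfies the Poincar\'e inequality for this gradient.
Since $\|F\|_\infty\lesssim1$, \eqref{gibbs} gives
\begin{equation}\label{comp}
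d\mu_f/d\mu_0\simeq1,\qquad\text{and hence}\qquad\rho_f\simeq\rho_0,
\end{equation}
where $\rho_0$ is a centred Gaussian density. The Poincar\'e inequality
therefore passes to $\mu_f$ \cite{HS87}, and
\begin{equation}\label{gap}
\Var_{\mu_f}(P_t^f\Phi)\le e^{-2ct}\Var_{\mu_f}(\Phi).
\end{equation}

\emph{Change of measure.} On path space define $\xi$ by
$\sqrt2\,\xi=(\partial_t-\partial_x^2+1)u$. This is a white noise under $\PP_0$,
while $\xi^f=\xi-f(u)/\sqrt2$ is a white noise under $\PP_f$. By Girsanov's
theorem (Chapter~10 of \cite{DZ14}), the law of $u$ on $[a,b]\times\T$ under
$\PP_f$ has the density
\begin{equation}\label{girs}
\Lambda_f=\frac{d\mu_f}{d\mu_0}(u(a,\cdot))\,
\exp\Big(\frac1{\sqrt2}\int_a^b\!\!\int_\T f(u)\,d\xi-\frac14\int_a^b\!\!\int_\T f(u)^2\Big)
\end{equation}
with respect to its law under $\PP_0$. The next lemma is proved in the appendix.

\begin{lemma}\label{lr}
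If $b-a\le3$, then for all $f\in\Theta_s$, $p<\infty$ and $|\beta|\le1$,
\[
\|\Lambda_f^\beta-1\|_{L^p(\PP_0)}\le C_p\|f\|_{L^2}.
\]
\end{lemma}

\emph{The Gaussian field.} Let $q_t$ be the heat kernel of $\partial_x^2$ on
$\T$. Under $\PP_0$ we have $u(z)=\xi(G_z)$, where
\[
G_{(t,x)}(t',x')=\sqrt2\,e^{-(t-t')}q_{t-t'}(x-x')\,1_{\{t'<t\}}.
\]
For a closed set $\cY\subset\R\times\T$ let $\sigma^2(z|\cY)$ be the conditional
variance of $u(z)$ given $(u(z'):z'\in\cY)$ under $\PP_0$. It equals the squared
distance in $L^2(\R\times\T)$ from $G_z$ to the span of $\{G_{z'}:z'\in\cY\}$.

\begin{lemma}\label{lnd}
$\sigma^2(z|\cY)\gtrsim\min(1,d(z,\cY))$.
\end{lemma}

\begin{proof}
Let $r=\min(1/2,d(z,\cY))>0$ and $z=(t,x)$. Fix a smooth $\varphi_1$ with
compact support in $\{|t|^{1/2}+|x|<1\}$ and $\varphi_1(0)=1$. Put
$\varphi(t',x')=\varphi_1((t'-t)/r^2,(x'-x)/r)$ and
$h=(\partial_t-\partial_x^2+1)\varphi/\sqrt2$. Then
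$\langle G_{z'},h\rangle=\varphi(z')$ for every $z'$. So $h$ is orthogonal to
$G_{z'}$ for $z'\in\cY$, and $\langle G_z,h\rangle=1$. Hence
$\sigma^2(z|\cY)\ge\|h\|^{-2}$, and $\|h\|^2\lesssim r^{-4}r^3$.
\end{proof}

\emph{Counting.} A ball of radius $a$ for the metric $d$ has volume at most
$4a^3$, and at least $ca^3$ if $a\le1/2$. Comparing volumes shows that, for
$r\le1$,
\begin{equation}\label{count}
\text{an $r$-separated set has at most $C(1+a/r)^3$ points in a ball of radius $a$.}
\end{equation}
The slabs $Q_j=[j,j+1)\times\T$, $j\in\mathbb Z$, have diameter $3/2$.

\subsection{A variance inequality for separated sets}

\begin{theorem}\label{var}
Let $K\ge1$ and let $\cS$ be a $K^{-2}$-separated set of $n$ points. For all
$f\in\Theta_s$, all measurable $\vartheta$ with $|\vartheta|\le1$ and all
$\kappa\in\R$,
\[
\Var_f\Big(\sum_{z\in\cS}\vartheta(u(z))\Big)\lesssim nK^6,\qquad
\Var_f\Big(\sum_{z\in\cS}e^{i\kappa u(z)}\Big)\lesssim n\Big(1+\frac K{1+|\kappa|}\Big)^6.
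\]
\end{theorem}

\begin{proof}
Let $\cS_j=\cS\cap Q_j$ have $n_j$ points, and let
$X_j=\sum_{z\in\cS_j}\vartheta(u(z))$. By the Markov property and \eqref{gap},
for $j<l$,
\[
|\Cov_f(X_j,X_l)|\le e^{-c(l-j-1)}(\Var_fX_j\,\Var_fX_l)^{1/2}.
\]
Therefore $\Var_f(\sum_jX_j)\lesssim\sum_j\E_f|X_j|^2$. By \eqref{count} we have
$n_j\lesssim K^6$, so $|X_j|^2\lesssim n_jK^6$. This proves the first claim, and
the second one for $|\kappa|\le1$.

Let now $\vartheta(y)=e^{i\kappa y}$ with $|\kappa|>1$. Lemma~\ref{lr} and the
Cauchy--Schwarz inequality give $\E_f|X_j|^2\lesssim(\E_0|X_j|^4)^{1/2}$, and
\[
\E_0|X_j|^4=\sum_{z_1,\dots,z_4\in\cS_j}
\exp\Big(-\frac{\kappa^2}2\Var_0\big(u(z_1)-u(z_2)+u(z_3)-u(z_4)\big)\Big).
\]
The variance is at least the conditional variance of any one of the four terms
given the other three. By Lemma~\ref{lnd} it is therefore at least a constant
times
\[
\varrho=\max_{p}\min_{p'\ne p}d(z_p,z_{p'}).
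\]
Suppose $\varrho\le a$, and join two indices when their points are within
distance $a$. The resulting graph on four vertices has no isolated vertex, so it
contains a perfect matching or a star with three edges. Let $b\le n_j$ be the
largest number of points of $\cS_j$ within distance $a$ of one of them. The
number of quadruples with $\varrho\le a$ is then at most
\[
3(n_jb)^2+4n_jb^3\le7n_j^2b^2\lesssim n_j^2(1+aK^2)^6,
\]
by \eqref{count}. Writing
$e^{-c\kappa^2\varrho}=\int_0^\infty e^{-v}1_{\{c\kappa^2\varrho\le v\}}dv$, we
obtain
\[
\E_0|X_j|^4\lesssim n_j^2\int_0^\infty e^{-v}\Big(1+\frac{vK^2}{c\kappa^2}\Big)^6dv
\lesssim n_j^2\Big(1+\frac K{|\kappa|}\Big)^{12}.
\]
Take square roots and sum over $j$.
\end{proof}

\section{Proofs II: The stability estimate and the upper bound}

\subsection{The transfer operator in the space variable}

Let $c_0=1+\sup_{f\in\Theta_2}\|F\|_\infty$, and consider on $L^2(\R)$ the
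operator
\[
H_f=-\tfrac12\partial_y^2+V_f,\qquad V_f(y)=\tfrac12y^2-F(y)+c_0 .
\]
Let $(\lambda_k,\phi_k)_{k\ge0}$ be its eigenpairs, with $\phi_k$ real and
orthonormal. Comparison with the harmonic oscillator gives
\begin{equation}\label{spec}
k+1\le\lambda_k\le k+C,\qquad\|\phi\|_{H^1(\R)}\lesssim\|H_f^{1/2}\phi\|_{L^2},
\qquad Z_f:=\sum_ke^{-\lambda_k}\simeq1 .
\end{equation}
The measure $\mu_0$ is the loop measure of length one of the harmonic
oscillator. By \eqref{gibbs} and the Feynman--Kac formula \cite{S05}, $\rho_f$
is the diagonal of the kernel of $e^{-H_f}/Z_f$. We also need the diagonal
$\eta_f$ of $H_fe^{-H_f}/Z_f$. Thus
\[
\rho_f=\frac1{Z_f}\sum_ke^{-\lambda_k}\phi_k^2,\qquad
\eta_f=\frac1{Z_f}\sum_k\lambda_ke^{-\lambda_k}\phi_k^2 .
\]
The following lemma is proved in the appendix.

\begin{lemma}\label{reg}
For $f\in\Theta_s$ both series converge in $H^{s+3}(J)$ for every bounded
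interval $J$, and $\|\rho_f\|_{H^{s+3}(J)}\le C_J$.
\end{lemma}

Since $\phi_k''=2(V_f-\lambda_k)\phi_k$, the function $w=\phi_k^2$ satisfies
$w'''=8(V_f-\lambda_k)w'+4V_f'w$. Summing over $k$ and using $V_f'=y-f$ gives
the identification equation
\begin{equation}\label{ident}
4(y-f)\rho_f=\rho_f'''-8V_f\,\rho_f'+8\eta_f' .
\end{equation}

For the next three subsections fix $f_1,f_2\in\Theta_2$. We write
$H_i,\rho_i,\dots$ for $H_{f_i},\rho_{f_i},\dots$ and put
\[
g=f_2-f_1,\qquad U=F_2-F_1=H_1-H_2 .
\]
Let $\chi$ be a smooth function with compact support in the interior of $I$ that
equals one on $[-A,A]$. For $w\in L^1(\R)$, Fubini's theorem gives
$\int Uw=\int g(y)\chi(y)\big(\int_y^\infty w\big)dy$. Consequently
\begin{equation}\label{dual}
\Big|\int_\R Uw\Big|\lesssim\|g\|_{H^{-r}}
\Big(\Big|\int_A^\infty w\Big|+\|w\|_{H^{r-1}(I)}\Big),\qquad r=1,2 .
\end{equation}

\subsection{From the Green operator to the semigroup}

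Let $S_1,S_2$ be compact self-adjoint operators, and let $\psi$ have Lipschitz
constant $\ell$ on the union of their spectra. Then
\begin{equation}\label{kitt}
\|\psi(S_2)-\psi(S_1)\|_{HS}\le\ell\,\|S_2-S_1\|_{HS}.
\end{equation}
Indeed, if $S_1e=\alpha e$ and $S_2e'=\alpha'e'$, then
$\langle e',(\psi(S_2)-\psi(S_1))e\rangle=(\psi(\alpha')-\psi(\alpha))\langle e',e\rangle$,
and one sums the squares over two eigenbases; see also \cite{K85}. Following
\cite{NS17}, we apply \eqref{kitt} to the \emph{inverses} of $H_1$ and $H_2$.

\begin{lemma}\label{hs}
$\|\eta_2-\eta_1\|_{H^1(\R)}\lesssim\|g\|_{H^{-2}}$.
\end{lemma}

\begin{proof}
Take $r=2$ and $w=\phi\tilde\phi$ in \eqref{dual}. As $H^1(\R)$ is an algebra,
\[
\Big|\int U\phi\tilde\phi\Big|\lesssim\|g\|_{H^{-2}}\|\phi\|_{H^1}\|\tilde\phi\|_{H^1}.
\]
By \eqref{spec}, the operator $\mathcal M=H_2^{-1/2}UH_1^{-1/2}$ therefore has
norm $\lesssim\|g\|_{H^{-2}}$. We have
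\begin{equation}\label{res}
H_2^{-1}-H_1^{-1}=H_2^{-1/2}\mathcal M H_1^{-1/2}.
\end{equation}
Since $\sum_k\lambda_k^{-2}\lesssim1$, the outer factors are bounded in the
Schatten class of order four. H\"older's inequality gives
$\|H_2^{-1}-H_1^{-1}\|_{HS}\lesssim\|g\|_{H^{-2}}$.

For $a\in\{0,3/2\}$ let $\psi_a(\lambda)=\lambda^ae^{-\lambda/2}$. The function
$\tau\mapsto\psi_a(1/\tau)$, extended by zero at $\tau=0$, is Lipschitz on
$[0,1]$. So \eqref{kitt} yields
\begin{equation}\label{psi}
\|\psi_a(H_2)-\psi_a(H_1)\|_{HS}\lesssim\|g\|_{H^{-2}}.
\end{equation}
Also $\|\psi_a(H_i)\|_{HS}\lesssim1$ by \eqref{spec}. Because
$Z_i=\|\psi_0(H_i)\|_{HS}^2$, it follows that
$|Z_2-Z_1|\lesssim\|g\|_{H^{-2}}$.

Next let $J_i=H_i^{1/2}e^{-H_i/2}=H_i^{-1}\psi_{3/2}(H_i)$, so that
\[
J_2-J_1=(H_2^{-1}-H_1^{-1})\psi_{3/2}(H_2)+H_1^{-1}\big(\psi_{3/2}(H_2)-\psi_{3/2}(H_1)\big).
\]
The operators $H_i^{-1/2}$ are bounded from $L^2$ to $H^1$. By \eqref{res} and
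\eqref{psi}, the Hilbert--Schmidt norm of $J_2-J_1$ as a map from $L^2$ to $H^1$
is $\lesssim\|g\|_{H^{-2}}$, and that of $J_i$ is $\lesssim1$. This norm is the
norm of the kernel $y\mapsto J(y,\cdot)$ in $H^1(\R;L^2(\R))$. The pointwise
inner product of two elements of that space lies in $H^1(\R)$, with norm bounded
by a multiple of the product of their norms. Since
$Z_i\eta_i(y)=\|J_i(y,\cdot)\|_{L^2}^2$, we obtain
\[
\|Z_i\eta_i\|_{H^1}\lesssim1,\qquad\|Z_2\eta_2-Z_1\eta_1\|_{H^1}\lesssim\|g\|_{H^{-2}}.
\]
Together with the bound for $Z_2-Z_1$ this proves the lemma.
\end{proof}

\subsection{Recovery of the weak norm}

\begin{lemma}\label{coer}
$\|g\|_{H^{-2}}\lesssim\|\rho_2-\rho_1\|_{H^1(I)}+|m_2-m_1|$.
\end{lemma}

\begin{proof}
Let $\mathcal U(u)=\int_\T U(u(x))dx$. By \eqref{gibbs} the measures
$\nu_\theta=\mu_{f_1+\theta g}$, $0\le\theta\le1$, form an exponential family
with sufficient statistic $\mathcal U$. Hence, using \eqref{comp} in the last
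step,
\begin{equation}\label{mono}
\int_\R U(\rho_2-\rho_1)=\int\mathcal U\,d\nu_1-\int\mathcal U\,d\nu_0
=\int_0^1\Var_{\nu_\theta}(\mathcal U)\,d\theta\gtrsim\Var_{\mu_0}(\mathcal U).
\end{equation}
Expand $U=\sum_{n\ge0}a_nh_n$ in the orthonormal Hermite polynomials of
$L^2(\rho_0)$. Under $\mu_0$ the correlation of $u(0)$ and $u(x)$ is
$\cosh(\frac12-|x|)/\cosh\frac12\ge1-|x|$ for $|x|\le\frac12$. Therefore
\[
\Var_{\mu_0}(\mathcal U)\ge\sum_{n\ge1}a_n^2\int_{-1/2}^{1/2}(1-|x|)^ndx
\gtrsim\sum_{n\ge1}\frac{a_n^2}n .
\]
Given $\varphi\in H^2(\R)$, put $w=(\chi\varphi)'/\rho_0=\sum_nb_nh_n$. Then
$b_0=0$, and $\sum_nnb_n^2\simeq\int(w')^2\rho_0\lesssim\|\varphi\|_{H^2}^2$
because $w$ is supported in $I$. Integration by parts gives
\[
\Big|\int g\varphi\Big|=\Big|\int Uw\rho_0\Big|=\Big|\sum_{n\ge1}a_nb_n\Big|
\lesssim\Var_{\mu_0}(\mathcal U)^{1/2}\|\varphi\|_{H^2}.
\]
With \eqref{mono} this shows $\|g\|_{H^{-2}}^2\lesssim\int U(\rho_2-\rho_1)$.
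Now bound the right-hand side by \eqref{dual} with $r=2$.
\end{proof}

\subsection{Proof of Theorem \ref{stab}}

Write $\bar\rho=\rho_2-\rho_1$ and subtract the two instances of \eqref{ident}:
\[
4g\rho_1=4(y-f_2)\bar\rho-\bar\rho'''+8V_2\bar\rho'-8U\rho_1'-8(\eta_2-\eta_1)' .
\]
On $I$ we have $\rho_1\gtrsim1$ by \eqref{comp} and $|\rho_1'|\lesssim1$ by
Lemma~\ref{reg}. Taking $r=1$ and $w\in L^2(I)$ in \eqref{dual} gives
\[
\|U\|_{L^2(I)}\lesssim\|g\|_{H^{-1}}\le\|g\|_{L^2}^{1/2}\|g\|_{H^{-2}}^{1/2}.
\]
Since $g$ is supported in $I$, Lemma~\ref{hs} now implies
\[
\|g\|_{L^2}\lesssim\|\bar\rho\|_{H^3(I)}+\|g\|_{L^2}^{1/2}\|g\|_{H^{-2}}^{1/2}+\|g\|_{H^{-2}}.
\]
Young's inequality absorbs the middle term, and Lemma~\ref{coer} completes the
proof. \qed

\subsection{Conclusion of the proof of Theorem \ref{main}(i)}

Let $K=K_*$ and choose a $K^{-2}$-separated set $\cS\subset\cZ$ with
$n=\cN(K^{-2})$ points. By \eqref{Kprop}, $n\ge K^{2s+7}$. Let $L$ be a smooth
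kernel supported in $[-1,1]$ with integral one and vanishing moments of orders
$1,\dots,\lceil s\rceil$. Put $L_K=KL(K\,\cdot)$ and
\[
\hat\rho(y)=\frac1n\sum_{z\in\cS}L_K(y-u(z)),\qquad
\hat m=\frac1n\sum_{z\in\cS}1_{\{u(z)>A\}}.
\]
On $I$ the mean $\E_f\hat\rho=L_K*\rho_f$ depends only on the values of $\rho_f$
in $[-A-2,A+2]$. By Lemma~\ref{reg} and the usual bias bound,
$\|\E_f\hat\rho-\rho_f\|_{H^3(I)}\lesssim K^{-s}$. If $\mathcal FL$ denotes the
Fourier transform of $L$, then Plancherel's identity and Theorem~\ref{var} give
\begin{align*}
\E_f\|\hat\rho-\E_f\hat\rho\|_{H^3(\R)}^2
&\lesssim\frac1n\int_\R(1+|\kappa|)^6\Big(1+\frac K{1+|\kappa|}\Big)^6|\mathcal FL(\kappa/K)|^2d\kappa
\lesssim\frac{K^7}n\le K^{-2s}.
\end{align*}
The same theorem shows $\E_f(\hat m-m_f)^2\lesssim K^6/n$. Thus the criterion
\[
\mathcal C(h)=\|\hat\rho-\rho_h\|_{H^3(I)}+|\hat m-m_h|,\qquad h\in\Theta_s,
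\]
satisfies $\E_f\mathcal C(f)^2\lesssim K^{-2s}$.

Choose a sequence in $\Theta_s$ whose image under $h\mapsto(\rho_h,m_h)$ is
dense in the image of $\Theta_s$ in the separable space $H^3(I)\times\R$. Let
$\hat f$ be its first element with
$\mathcal C(\hat f)\le\inf_{\Theta_s}\mathcal C+K^{-s}$. Then $\hat f$ is
measurable, and by Theorem~\ref{stab},
\[
\|\hat f-f\|_{L^2}\lesssim\mathcal C(\hat f)+\mathcal C(f)\le2\,\mathcal C(f)+K^{-s}.
\]
Square and take expectations. \qed

\section{Proofs III: Fisher information and the lower bound}

\subsection{Oscillating stochastic integrals in the Gaussian model}

We use the Malliavin derivative $D$ and the Skorokhod integral $\delta$ for the
white noise $\xi$ under $\PP_0$; see Section~1.3 of \cite{N06}. The operator
$\delta$ is the adjoint of $D$, and it coincides with the It\^o integral on
adapted integrands. For a complex integrand $W\in\mathbb D^{1,2}(L^2)$,
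\begin{equation}\label{skor}
\E_0|\delta(W)|^2=\E_0\int|W(z)|^2dz
+\operatorname{Re}\E_0\iint D_{z'}W(z)\,\overline{D_zW(z')}\,dz\,dz'.
\end{equation}

\begin{lemma}\label{gauss}
Let $\cY\subset\R\times\T$ be closed, $\cG=\sigma(u(z):z\in\cY)$ and $Q=Q_j$ for
some $j$. For all $\kappa\in\R$,
\[
\E_0\Big|\E_0\Big[\int_Qe^{i\kappa u}d\xi\,\Big|\,\cG\Big]\Big|^2
\lesssim\int_Q\exp\big(-\kappa^2\sigma^2(z|\cY)/8\big)\,dz .
\]
\end{lemma}

\begin{proof}
Let $\Gamma_z$ be the orthogonal projection of $G_z$ onto the closed span of
$\{G_{z'}:z'\in\cY\}$, and write
$\sigma_z^2=\sigma^2(z|\cY)=\|G_z-\Gamma_z\|^2$. For $z\in Q$ put
\[
W_0(z)=e^{i\kappa u(z)},\qquad
W(z)=\E_0[W_0(z)|\cG]=\exp\big(i\kappa\,\xi(\Gamma_z)-\kappa^2\sigma_z^2/2\big),
\]
and let both vanish outside $Q$. Let $\Phi$ be a bounded smooth function, with
bounded derivatives, of finitely many $u(z)$, $z\in\cY$. Then $D\Phi$ is
$\cG$-measurable, so
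\[
\E_0[\Phi\,\delta(W_0)]=\E_0\langle D\Phi,W_0\rangle=\E_0\langle D\Phi,W\rangle=\E_0[\Phi\,\delta(W)].
\]
Hence $\delta(W_0)$ and $\delta(W)$ have the same conditional expectation given
$\cG$, and it suffices to bound $\E_0|\delta(W)|^2$. As
$D_{z'}W(z)=i\kappa\Gamma_z(z')W(z)$, formula \eqref{skor} reads
\begin{equation}\label{twoterms}
\E_0|\delta(W)|^2=\int_Qe^{-\kappa^2\sigma_z^2}dz
+\kappa^2\int_Q\!\int_Q\Gamma_z(z')\Gamma_{z'}(z)\,e^{-\kappa^2R(z,z')/2}\,dz\,dz',
\end{equation}
where $R(z,z')=\sigma_z^2+\sigma_{z'}^2+\|\Gamma_z-\Gamma_{z'}\|^2$.

By Pythagoras' theorem and Lemma~\ref{lnd}, for $z,z'\in Q$,
\[
2R(z,z')\ge\|G_z-G_{z'}\|^2\ge\sigma^2(z|\{z'\})\gtrsim d(z,z').
\]
Also $R(z,z')\ge\sigma_z^2$, and so $R(z,z')/2\ge\sigma_z^2/4+c\,d(z,z')$. We
use $2|\Gamma_z(z')\Gamma_{z'}(z)|\le\Gamma_z(z')^2+\Gamma_{z'}(z)^2$ and the
symmetry of $R$ to bound the second term in \eqref{twoterms} by
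\[
\kappa^2\int_Qe^{-\kappa^2\sigma_z^2/4}\int_Q\Gamma_z(z')^2e^{-c\kappa^2d(z,z')}dz'\,dz .
\]
Now $\Gamma_z^2\le2(G_z-\Gamma_z)^2+2G_z^2$, and
$\int_\T G_{(t,x)}(t-\tau,x')^2dx'\lesssim\tau^{-1/2}$ for $0<\tau\le1$. For
$\kappa\ne0$ the inner integral is therefore at most
\[
2\sigma_z^2+C\int_0^1\tau^{-1/2}e^{-c\kappa^2\sqrt\tau}d\tau\lesssim\sigma_z^2+\kappa^{-2}.
\]
The claim follows from $(1+v)e^{-v/4}\lesssim e^{-v/8}$ for $v\ge0$.
\end{proof}

\subsection{An information inequality}

Fix a smooth $\zeta$ with compact support in $(-A,A)$ that equals one on
$[-A/2,A/2]$, and let
\[
e_l(y)=\zeta(y)\cos(2\pi ly/A),\qquad l\in\mathbb N .
\]
We differentiate \eqref{girs} on the time interval $[0,\lceil T\rceil]$ in the
direction $e_l$. This is legitimate in $L^1(\PP_0)$, because all integrands are
bounded and so the exponent has exponential moments of every order. For bounded
measurable $\Phi$ we obtain
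\begin{equation}\label{score}
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\E_{f+\varepsilon e_l}\Phi(Y)=\E_f[\Phi(Y)S],
\qquad S=S_{\rm in}+\frac1{\sqrt2}\sum_{j=0}^{\lceil T\rceil-1}S_j,
\qquad S_j=\int_{Q_j}e_l(u)\,d\xi^f .
\end{equation}
Here $S_{\rm in}$ is the centred version of
$\int_\T\int_{-\infty}^{u(0,x)}e_l(y)\,dy\,dx$, so $|S_{\rm in}|\lesssim1$. The
Fisher information of the data in the direction $e_l$ is
\[
\mathcal I_f(l)=\E_f\big(\E_f[S|Y]\big)^2 .
\]

\begin{proposition}\label{info}
For every design, all $f\in\Theta_s$ and all integers $l\ge k\ge1$,
\[
\mathcal I_f(l)\lesssim1+k^{-6}\cN(k^{-2})+T\big(k^{-2s}+\|f\|_{L^2}^2\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to windows.} For $j\in\mathbb Z$ let
\[
\cY_j=\big(\cZ\cap([j-1,j+2]\times\T)\big)\cup\big(\{j-1,j+2\}\times\T\big),
\qquad\cG_j=\sigma(u(z):z\in\cY_j).
\]
We have added two complete profiles to the data in the window $[j-1,j+2]$. Both
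lie at distance at least one from $Q_j$, which is why they will cost little.

Fix a residue class modulo $3$ and let $j$ run through it. The corresponding
windows tile the time axis, so $Y$ is measurable for
$\mathcal H=\bigvee_j\cG_j$. Given the profiles at the ends of the windows, the
pieces of $u$ in different windows are independent, and the law of each depends
only on its own end profiles. Hence $\E_f[S_j|\mathcal H]=\E_f[S_j|\cG_j]$. This
variable depends only on $u$ in the $j$th window. Its conditional mean given the
past up to time $j-1$ is thus $\E_f[S_j|u(j-1,\cdot)]=0$. The variables
$\E_f[S_j|\cG_j]$ in one class are therefore orthogonal. Conditioning further on
$Y$ and adding the three classes gives
\begin{equation}\label{step1}
\mathcal I_f(l)\lesssim1+\sum_{j=0}^{\lceil T\rceil-1}\big\|\E_f[S_j|\cG_j]\big\|_{L^2(\PP_f)}^2 .
\end{equation}

\emph{Step 2: reduction to $f=0$.} Let $\Lambda$ be the density \eqref{girs} on
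the $j$th window, and put
\[
S_j^0=\int_{Q_j}e_l(u)\,d\xi,\qquad\hat S_j=\E_0[S_j^0|\cG_j],\qquad N_j=S_j^0-\hat S_j .
\]
All three have norm $\lesssim1$ in $L^4(\PP_0)$, since $e_l$ is bounded. By
Bayes' formula,
\[
\E_f[N_j/\Lambda\,|\,\cG_j]=\E_0[N_j|\cG_j]\big/\E_0[\Lambda|\cG_j]=0 .
\]
So $\E_f[S_j|\cG_j]$ is also the conditional expectation of
\[
S_j-N_j/\Lambda=\hat S_j+N_j(1-\Lambda^{-1})-\frac1{\sqrt2}\int_{Q_j}e_l(u)f(u)\,dz .
\]
We bound the three terms in $L^2(\PP_f)$. By Lemma~\ref{lr} and H\"older's
inequality,
\begin{align*}
\|\hat S_j\|_{L^2(\PP_f)}&=\|\Lambda^{1/2}\hat S_j\|_{L^2(\PP_0)}
\le\|\hat S_j\|_{L^2(\PP_0)}+C\|f\|_{L^2},\\
\|N_j(1-\Lambda^{-1})\|_{L^2(\PP_f)}&=\|N_j(\Lambda^{1/2}-\Lambda^{-1/2})\|_{L^2(\PP_0)}
\lesssim\|f\|_{L^2}.
\end{align*}
The last term has norm $\lesssim(\int f^2\rho_f)^{1/2}\lesssim\|f\|_{L^2}$ by
\eqref{comp}. Thus
\begin{equation}\label{step2}
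\big\|\E_f[S_j|\cG_j]\big\|_{L^2(\PP_f)}^2\lesssim\|\hat S_j\|_{L^2(\PP_0)}^2+\|f\|_{L^2}^2 .
\end{equation}

\emph{Step 3: the Gaussian term.} Write
$e_l(y)=\int\tilde e_l(\kappa)e^{i\kappa y}d\kappa$. The function $\tilde e_l$
is the sum of two translates, by $\pm2\pi l/A$, of a fixed Schwartz function.
Hence
\[
\int_\R|\tilde e_l|\lesssim1,\qquad\int_{|\kappa|\le\pi k/A}|\tilde e_l|\lesssim k^{-s}.
\]
For $z\in Q_j$, Lemma~\ref{lnd} gives
$\sigma^2(z|\cY_j)\gtrsim\min(1,d(z,\cZ))$. The stochastic Fubini theorem,
Minkowski's inequality and Lemma~\ref{gauss} then yield
\begin{equation}\label{step3}
\|\hat S_j\|_{L^2(\PP_0)}^2\lesssim k^{-2s}+e^{-ck^2}+\int_{Q_j}e^{-ck^2d(z,\cZ)}dz .
\end{equation}
Let $\cS$ be a $k^{-2}$-separated subset of $\cZ$ of maximal cardinality. Then
$d(z,\cS)\le d(z,\cZ)+k^{-2}$ for all $z$, so
\[
\int_{\R\times\T}e^{-ck^2d(z,\cZ)}dz\lesssim\sum_{z'\in\cS}\int_{\R\times\T}e^{-ck^2d(z,z')}dz
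\lesssim k^{-6}\cN(k^{-2}).
\]
Insert \eqref{step2} and \eqref{step3} into \eqref{step1} and use
$e^{-ck^2}\lesssim k^{-2s}$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}(ii)}

Let $k=\lceil2K_*\rceil$ and $\gamma=\epsilon k^{-s-1/2}$, with
$\epsilon\in(0,1]$ to be chosen. For $\theta\in[-\gamma,\gamma]^k$ put
\[
f_\theta=\sum_{l=k}^{2k-1}\theta_le_l .
\]
Multiplication by $\zeta$ maps the $A$-periodic Sobolev spaces continuously into
those on $\R$. Hence $\|f_\theta\|_{H^s}\lesssim\epsilon$ and
$\|f_\theta\|_{L^2}\lesssim k^{-s}$, and $f_\theta\in\Theta_s$ for small
$\epsilon$. By Proposition~\ref{info}, \eqref{Kprop} and the hypothesis
$T\le C_0K_*^{4s+1}$,
\[
\mathcal I_{f_\theta}(l)\le C_1k^{2s+1},\qquad k\le l<2k,
\]
where $C_1$ depends only on $s,A,B,C_0$.

Let $\theta,\theta'\in\{-\gamma,\gamma\}^k$ differ in one coordinate.
Integrating \eqref{score} along the segment between them shows, for every event
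$E$ determined by $Y$,
\[
|\PP_{f_\theta}(E)-\PP_{f_{\theta'}}(E)|\le2\gamma\,(C_1k^{2s+1})^{1/2}=2\epsilon C_1^{1/2}.
\]
We fix $\epsilon$ so small that this is at most $1/2$. The $e_l$ are orthogonal
on $[-A/2,A/2]$, with squared norm $A/2$. Any estimator $\tilde f$ thus defines,
by projection on that interval, coefficients $\tilde\theta_l$ with
$\|\tilde f-f_\theta\|_{L^2}^2\ge\frac A2\sum_l(\tilde\theta_l-\theta_l)^2$.
Assouad's lemma (Theorem~2.12 in \cite{T09}) gives
\[
\max_{\theta\in\{-\gamma,\gamma\}^k}\E_{f_\theta}\|\tilde f-f_\theta\|_{L^2}^2
\ge\frac A2\cdot\frac{k\gamma^2}4=\frac{A\epsilon^2}8k^{-2s}.
\]
Since $k\le3K_*$, this proves (ii).

Finally, suppose that every subinterval of $[0,T]$ of length $\bar\Delta$
contains an observation time. Picking one observation in each of a family of
such intervals at mutual distance one shows $\cN(1)\gtrsim T/(1+\bar\Delta)$. By
\eqref{Kprop} we have $\cN(1)\le\cN((2K_*)^{-2})<(2K_*)^{2s+7}$, and
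$2s+7\le4s+1$ when $s\ge3$. This is the last assertion of the theorem. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lr}}

Write $\log\Lambda_f=\ell+X_b-\frac12\langle X\rangle_b$, where
\[
\ell=\log\frac{d\mu_f}{d\mu_0}(u(a,\cdot)),\qquad
X_t=\frac1{\sqrt2}\int_a^t\!\!\int_\T f(u)\,d\xi .
\]
We have $|\ell|\le2\|F\|_\infty\lesssim\|f\|_{L^2}$. Moreover
$\langle X\rangle_b\lesssim\|f\|_\infty^2\lesssim1$, so $|\log\Lambda_f|$ has
exponential moments of every order, uniformly in $f$.

Under $\PP_0$, given the past $\mathcal F_t$ up to time $t$, the variable
$u(t+\tau,x)$ is Gaussian with variance $\gtrsim\tau^{1/2}$ for $0<\tau\le3$.
Its conditional density is thus $\lesssim\tau^{-1/4}$, and
\[
\E_0\big[\langle X\rangle_b-\langle X\rangle_t\,\big|\,\mathcal F_t\big]
\lesssim\|f\|_{L^2}^2\int_0^3\tau^{-1/4}d\tau\lesssim\|f\|_{L^2}^2 .
\]
As in Khasminskii's lemma, we write $\langle X\rangle_b^p$, $p\in\mathbb N$, as
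$p!$ times an integral over ordered times and condition successively. This gives
$\E_0\langle X\rangle_b^p\le p!\,(C\|f\|_{L^2}^2)^p$. By the
Burkholder--Davis--Gundy inequality,
$\|\log\Lambda_f\|_{L^p(\PP_0)}\le C_p\|f\|_{L^2}$ for all $p<\infty$. The lemma
follows from $|\Lambda_f^\beta-1|\le|\log\Lambda_f|\,e^{|\log\Lambda_f|}$ and
the Cauchy--Schwarz inequality. \qed

\subsection{Proof of Lemma \ref{reg}}

Constants may now depend on $J$. We have $\|V_f\|_{H^{s+1}(J)}\lesssim1$, and
$H^r(J)$ is an algebra for $r\ge1$. The equation
$\phi_k''=2(V_f-\lambda_k)\phi_k$ gives, for $1\le r\le s+1$,
\[
\|\phi_k\|_{H^{r+2}(J)}\lesssim\|\phi_k''\|_{H^r(J)}+\|\phi_k\|_{L^2(J)}
\lesssim\lambda_k\|\phi_k\|_{H^r(J)}.
\]
Starting from $\|\phi_k\|_{H^1}\lesssim\lambda_k^{1/2}$, finitely many
iterations bound $\|\phi_k\|_{H^{s+3}(J)}$, and hence
$\|\phi_k^2\|_{H^{s+3}(J)}$, by a multiple of a fixed power of $\lambda_k$. By
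\eqref{spec} both series converge absolutely in $H^{s+3}(J)$, uniformly in
$f\in\Theta_s$. \qed

\end{document}
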